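# A two-reflection proof of the Miatello–Podestá formula for the Dirac spectrum of flat manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miatello and Podestá determined the eigenvalue multiplicities of twisted Dirac operators on all compact flat spin manifolds. We give a short proof of their theorem. The idea is to conjugate a holonomy element together with a vector that it fixes. A product of two reflections then replaces the analysis of conjugacy classes and representations of spin groups. One argument covers both parities of the dimension, and it extends to arbitrary unitary twists and to orbifolds.

## 1. Previous results and what is new

Friedrich [F] computed the Dirac spectrum of flat tori, and Pfäffle [Pf] that of orientable compact flat 3-manifolds. Sadowski and Szczepański [SS] computed eta invariants and harmonic spinors for a family with cyclic holonomy. The general multiplicity formula is due to Miatello and Podestá [MP, Theorem 2.5]. Later work such as [GMP] quotes it from there, and I know of no other proof of the general statement.

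The proof in [MP] first averages over the holonomy group, as Miatello and Rossetti [MR] did for the Laplacian. Its main work is then to identify the resulting traces with spin characters, including a delicate sign. For this it uses:

1. A comparison of conjugacy in $\mathrm{Spin}(n)$ and in $\mathrm{Spin}(n-1)$ (Lemma 6.2). For even $n$ this rests on the surjectivity of a restriction map of representation rings. For odd $n$ it is a computation in the maximal torus, which invokes a character formula proved by an induction with weights (Lemma 6.1).
2. A further argument that the sign is trivial when the holonomy element fixes a plane (Remark 2.4).
3. An identification of the eigenspaces of Clifford multiplication, by branching rules, Schur's lemma and an explicit model (Lemma 6.6).

**What is new is the evaluation of these traces.** Items 1 and 2 are replaced by one lemma, proved in a few lines from the Clifford relation. Item 3 can be read off from the usual recursive construction of the spinor module, which we write out. The proof uses no maximal tori, weights, representation rings, branching rules or Schur's lemma, and no result of [MP].

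We keep the Fourier expansion and the averaging of [F, MR, MP]. We carry them out as in Frobenius's computation of an induced character, which needs no eigenbasis and includes the eigenvalue $0$. Moving one unit vector to another by two reflections is a classical device.

Section 2 contains the definitions and the statement. Section 3 is the whole proof. Section 4 gives complements that the proof does not use.

## 2. Definitions and statement

### Spinors

Let $n\ge2$. Vectors of $\mathbb R^n$ multiply in the Clifford algebra subject to $vw+wv=-2\langle v,w\rangle$. The group $\mathrm{Spin}(n)$ consists of the products of an even number of unit vectors. It doubly covers $\mathrm{SO}(n)$ through the action $v\mapsto gvg^{-1}$, and the stabilizer of $e_n$ is $\mathrm{Spin}(n-1)$. The fixed space of $g$ is
$$\operatorname{Fix}(g)=\{v\in\mathbb R^n: gv=vg\}.$$

The spinor module $S_n$ is built recursively, starting from $S_1=\mathbb C$ with $e_1=-i$. We write $L_n$ for the representation of $\mathrm{Spin}(n)$ on $S_n$. Given $S_{n-1}$, put $S_n=A^+\oplus A^-$ as follows.

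* If $n$ is even, $A^+$ and $A^-$ are two copies of $S_{n-1}$, and $e_j(s,s')=(e_js',e_js)$ for $j<n$. Even products of these $e_j$ act diagonally, so $\mathrm{Spin}(n-1)$ acts on each copy by $L_{n-1}$.
* If $n=2m+1$, then $S_n=S_{n-1}$, and $A^\pm$ are the $\pm1$-eigenspaces of $\omega=(-i)^me_1\cdots e_{2m}$. This is an involution anticommuting with $e_1,\dots,e_{2m}$. The representations of $\mathrm{Spin}(n-1)$ on $A^\pm$ are, by definition, the half-spin representations $L_{n-1}^\pm$.

In both cases $e_1,\dots,e_{n-1}$ interchange $A^+$ and $A^-$. So the Clifford relations hold when we let $e_n$ act on $A^\pm$ by $\mp i$. Writing $\chi^\pm$ for the character of $\mathrm{Spin}(n-1)$ on $A^\pm$, we have by construction
$$
A^\pm=\ker(ie_n\mp1),\qquad
\chi^\pm=\begin{cases}\chi_{L_{n-1}}&n\text{ even},\\[2pt] \chi_{L^\pm_{n-1}}&n\text{ odd}.\end{cases}
\tag{1}
$$

Using this model $S=S_n$ loses nothing. The irreducible complex Clifford modules are those of dimension $2^{\lfloor n/2\rfloor}$. Up to isomorphism there is one for even $n$, and there are two for odd $n$, differing by the sign of Clifford multiplication [LM, Ch. I, §5]. Our sign and our labelling of $L^\pm_{n-1}$ are those of [MP]. The other sign replaces the Dirac operator by its negative.

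### Flat manifolds

Let $M=\Gamma\backslash\mathbb R^n$ be an orientable compact flat manifold. Write each $\gamma\in\Gamma$ as $\gamma y=B(y+b)$, with $B\in\mathrm{SO}(n)$ and $b\in\mathbb R^n$. The translations in $\Gamma$ form a lattice $\Lambda$, which is a normal subgroup. The holonomy group $F=\Lambda\backslash\Gamma$ is finite, and we identify it with the group of matrices $B$. Put
$$F_1=\{B\in F:\dim\ker(B-I)=1\}.$$
The fixed space of a rotation has even codimension, so $F_1$ is empty for even $n$.

A spin structure is a homomorphism $\varepsilon:\Gamma\to\mathrm{Spin}(n)$ such that $\varepsilon(\gamma)$ covers $B$. In particular $\varepsilon(\lambda)=\pm1$ for $\lambda\in\Lambda$. Let $\rho:\Gamma\to U(V)$ be a finite-dimensional unitary representation, trivial on $\Lambda$, with character $\chi_\rho$.

The group $\Gamma$ acts on smooth functions $f:\mathbb R^n\to S\otimes V$ by
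$$(\gamma f)(y)=\big(\varepsilon(\gamma)\otimes\rho(\gamma)\big)f(\gamma^{-1}y).$$
This action commutes with $D=\sum_je_j\,\partial/\partial y_j$. The twisted Dirac operator $D_\rho$ of $M$ is the restriction of $D$ to the $\Gamma$-invariant functions. For $t\in\mathbb R$ let
$$d(t)=\dim\ker(D_\rho-2\pi t).$$

The set
$$\Lambda^*_\varepsilon=\{u\in\mathbb R^n: e^{2\pi i\langle u,\lambda\rangle}=\varepsilon(\lambda)\text{ for all }\lambda\in\Lambda\}$$
is a coset of the dual lattice. For $\mu\ge0$ let $\Lambda^*_{\varepsilon,\mu}$ be its finite subset of vectors of length $\mu$, and let $(\Lambda^*_{\varepsilon,\mu})^B$ consist of those fixed by $B$. Put
$$e_{\mu,\gamma}=\sum_{u\in(\Lambda^*_{\varepsilon,\mu})^B}e^{-2\pi i\langle u,b\rangle}.$$

### The sign

For each $\gamma$ choose $x_\gamma\in\mathrm{Spin}(n-1)$ conjugate to $\varepsilon(\gamma)$ in $\mathrm{Spin}(n)$. This is possible because $B$ fixes a nonzero vector; otherwise $\gamma\neq1$ would have a fixed point. In [MP] the element $x_\gamma$ is taken in a maximal torus. We allow any choice.

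Given $u\ne0$ with $Bu=u$, choose $h_u\in\mathrm{Spin}(n)$ with $h_uuh_u^{-1}=|u|e_n$. As in [MP, Definition 2.3], set $\sigma(u,x_\gamma)=1$ if $h_u\varepsilon(\gamma)h_u^{-1}$ is conjugate to $x_\gamma$ in $\mathrm{Spin}(n-1)$, and $\sigma(u,x_\gamma)=-1$ otherwise.

**Theorem** (Miatello–Podestá). *Let $\mu>0$. If $n$ is even, then*
$$
d(\pm\mu)=\frac1{|F|}\sum_{\gamma\in\Lambda\backslash\Gamma}\chi_\rho(\gamma)\,e_{\mu,\gamma}\,\chi_{L_{n-1}}(x_\gamma).
\tag{2}
$$
*If $n$ is odd, then*
$$
\begin{aligned}
d(\pm\mu)=\frac1{|F|}\Bigg(&\sum_{\substack{\gamma\in\Lambda\backslash\Gamma\\ B\notin F_1}}\chi_\rho(\gamma)\,e_{\mu,\gamma}\,\chi_{L^\pm_{n-1}}(x_\gamma)\\
+&\sum_{\substack{\gamma\in\Lambda\backslash\Gamma\\ B\in F_1}}\chi_\rho(\gamma)\sum_{u\in(\Lambda^*_{\varepsilon,\mu})^B}e^{-2\pi i\langle u,b\rangle}\,\chi_{L_{n-1}^{\pm\sigma(u,x_\gamma)}}(x_\gamma)\Bigg).
\end{aligned}
\tag{3}
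$$
*If $\varepsilon|_\Lambda\ne1$, then $d(0)=0$. If $\varepsilon|_\Lambda=1$, then*
$$
d(0)=\frac1{|F|}\sum_{\gamma\in\Lambda\backslash\Gamma}\chi_\rho(\gamma)\,\chi_{L_n}(\varepsilon(\gamma))=\dim(S\otimes V)^F.
\tag{4}
$$
*The summands indexed by $\gamma$ in (2) and (3) are independent of the representative $\gamma$ modulo $\Lambda$ and of the choice of $x_\gamma$, although their individual factors need not be.*

## 3. The proof

For $g,g'\in\mathrm{Spin}(n)$ and $v,v'\in\mathbb R^n$, write $(g,v)\approx(g',v')$ if a single $h\in\mathrm{Spin}(n)$ satisfies both $hgh^{-1}=g'$ and $hvh^{-1}=v'$.

**Lemma.** *Let $g$ be conjugate in $\mathrm{Spin}(n)$ to $x\in\mathrm{Spin}(n-1)$, and let $v\in\operatorname{Fix}(g)$ be a unit vector. Then $(g,v)\approx(x,e_n)$, or else $\dim\operatorname{Fix}(g)=1$ and $(g,v)\approx(x,-e_n)$.*

*Proof.* After conjugating the pair, we may assume $g=x$. Then $v$ and $e_n$ both lie in $\operatorname{Fix}(x)$. If this space is a line, then $v=\pm e_n$ and we are done. We are also done if $v=e_n$.

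Otherwise, $\operatorname{Fix}(x)$ contains the unit vector $a=(v-e_n)/|v-e_n|$ and a unit vector $c\perp e_n$. The element $h=ca\in\mathrm{Spin}(n)$ commutes with $x$, because $c$ and $a$ do. From $v^2=e_n^2=-1$ we get $av=-e_na$. Hence $hv=-ce_na=e_nh$, that is, $hvh^{-1}=e_n$. ∎

*Proof of the Theorem.*

**Step 1: averaging.** For $t\in\mathbb R$, let $H_t$ be the space of smooth $\Lambda$-invariant solutions of $Df=2\pi tf$. The group $F$ acts on $H_t$, and $d(t)=\dim H_t^F$. Put
$$\phi_u(y)=e^{2\pi i\langle u,y\rangle},\qquad K(u,t)=\ker(iu-t)\subset S.$$

Invariance under $\Lambda$ means $f(y+\lambda)=\varepsilon(\lambda)f(y)$. Equivalently, $f/\phi_{u_0}$ is periodic, where $u_0$ is any element of $\Lambda_\varepsilon^*$. So $f$ has a Fourier series $\sum_{u\in\Lambda^*_\varepsilon}\phi_uw_u$, and the coefficients of $Df$ are $2\pi i\,u\,w_u$. Thus $f\in H_t$ exactly when every $w_u$ lies in $K(u,t)\otimes V$. Since $(iu)^2=|u|^2$, this space is zero unless $|u|=|t|$. Therefore
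$$
H_t=\bigoplus_{u\in\Lambda^*_{\varepsilon,|t|}}\phi_u\,\big(K(u,t)\otimes V\big).
\tag{5}
$$

From $\gamma^{-1}y=B^{-1}y-b$ we get
$$\gamma(\phi_uw)=e^{-2\pi i\langle u,b\rangle}\,\phi_{Bu}\,\big(\varepsilon(\gamma)\otimes\rho(\gamma)\big)w.$$
So $\gamma$ maps the summand indexed by $u$ to the one indexed by $Bu$. Only the summands with $Bu=u$ contribute to its trace:
$$
\operatorname{tr}(\gamma\mid H_t)=\chi_\rho(\gamma)\sum_{u\in(\Lambda^*_{\varepsilon,|t|})^B}e^{-2\pi i\langle u,b\rangle}\operatorname{tr}\big(\varepsilon(\gamma)\mid K(u,t)\big).
\tag{6}
$$
The average over $F$ is a projection onto $H_t^F$, so
$$
d(t)=\frac1{|F|}\sum_{\gamma\in\Lambda\backslash\Gamma}\operatorname{tr}(\gamma\mid H_t).
\tag{7}
$$

For $t=0$ the only possible index in (5) is $u=0$. It belongs to $\Lambda^*_\varepsilon$ exactly when $\varepsilon|_\Lambda=1$, and then $H_0=S\otimes V$. This proves the assertions about $d(0)$.

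**Step 2: the traces.** Let $t=\pm\mu$ with $\mu>0$, and let $u$ be an index in (6). Put $v=u/\mu$ and $\sigma=\sigma(u,x_\gamma)$.

The elements of $\mathrm{Spin}(n)$ that carry $v$ to $e_n$ are exactly the $kh_u$ with $k\in\mathrm{Spin}(n-1)$. So the definition of the sign says that $\sigma=1$ if and only if $(\varepsilon(\gamma),v)\approx(x_\gamma,e_n)$. The Lemma now gives
$$
(\varepsilon(\gamma),v)\approx(x_\gamma,\sigma e_n),\qquad\text{with }\sigma=1\text{ whenever }B\notin F_1.
\tag{8}
$$

An element $h$ realizing (8) maps $K(u,\pm\mu)=\ker(iv\mp1)$ onto $\ker(i\sigma e_n\mp1)=A^{\pm\sigma}$, and it intertwines $\varepsilon(\gamma)$ with $x_\gamma$. Hence
$$
\operatorname{tr}\big(\varepsilon(\gamma)\mid K(u,\pm\mu)\big)=\chi^{\pm\sigma}(x_\gamma).
\tag{9}
$$
Substitute (9) into (6) and (7). In view of (1) and (8), the result is (2) for even $n$, where $F_1=\emptyset$, and (3) for odd $n$.

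Finally, the summand indexed by $\gamma$ equals $\operatorname{tr}(\gamma\mid H_{\pm\mu})$, which depends only on the coset of $\gamma$. The factors can change. If $\varepsilon(\lambda)=-1$, replacing $(\gamma,x_\gamma)$ by $(\gamma\lambda,-x_\gamma)$ negates both $e_{\mu,\gamma}$ and $\chi^\pm(x_\gamma)$. Both are nonzero when $\gamma=1$ and $\Lambda^*_{\varepsilon,\mu}\neq\emptyset$. ∎

## 4. Complements

### Character values and spectral asymmetry

Applications of the Theorem need explicit character values. These also follow from the Clifford relation. Let $m=\lfloor n/2\rfloor$ and
$$x=\prod_{j=1}^m(\cos\theta_j+\sin\theta_j\,e_{2j-1}e_{2j}).$$
A nonempty product of an even number of distinct $e_j$ has trace zero on $S$, since moving its first factor to the end changes its sign. Expanding $x$ therefore gives
$$\chi_{L_n}(x)=2^m\prod_j\cos\theta_j.$$
For $n=2m+1$ this equals $\chi^+(x)+\chi^-(x)$, and expanding $\omega x$ gives
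$$\chi^+(x)-\chi^-(x)=\operatorname{tr}(\omega x)=(2i)^m\prod_j\sin\theta_j.$$

If each $x_\gamma$ is chosen of this form, with angles $\theta_j(\gamma)$, then (3) yields
$$
d(\mu)-d(-\mu)=\frac{(2i)^m}{|F|}\sum_{\substack{\gamma\in\Lambda\backslash\Gamma\\B\in F_1}}\chi_\rho(\gamma)\Big(\prod_j\sin\theta_j(\gamma)\Big)\sum_{u\in(\Lambda^*_{\varepsilon,\mu})^B}\sigma(u,x_\gamma)\,e^{-2\pi i\langle u,b\rangle}.
$$
Multiplying by $(2\pi\mu)^{-s}$ and summing over $\mu>0$, for $\operatorname{Re}s>n$, gives the eta series of [MP, Proposition 2.9].

### Arbitrary unitary twists and orbifolds

The same proof removes two hypotheses. Let $\Gamma$ be any orientation-preserving crystallographic group, possibly with torsion, with a lift $\varepsilon:\Gamma\to\mathrm{Spin}(n)$. Let $\rho$ be any finite-dimensional unitary representation of $\Gamma$, not necessarily trivial on $\Lambda$. (The introduction of [MP] mentions that an extension is possible, for instance when $\rho|_\Lambda$ is a character.) Define $d(t)$ as before, and put
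$$V_u=\{z\in V:\varepsilon(\lambda)\rho(\lambda)z=e^{2\pi i\langle u,\lambda\rangle}z\text{ for all }\lambda\in\Lambda\}.$$
Since $\gamma^{-1}\lambda\gamma$ is the translation by $B^{-1}\lambda$, we have $\rho(\gamma)V_u=V_{Bu}$.

**Proposition.** *In this setting, for $\mu>0$,*
$$
d(\pm\mu)=\frac1{|F|}\sum_{\gamma\in\Lambda\backslash\Gamma}\ \sum_{\substack{|u|=\mu\\Bu=u}}e^{-2\pi i\langle u,b\rangle}\operatorname{tr}\big(\rho(\gamma)\mid V_u\big)\,\chi^{\pm\sigma(u,x_\gamma)}(x_\gamma),
$$
*where only finitely many terms are nonzero. Moreover,*
$$
d(0)=\frac1{|F|}\sum_{\gamma\in\Lambda\backslash\Gamma}\operatorname{tr}\big(\rho(\gamma)\mid V_0\big)\,\chi_{L_n}(\varepsilon(\gamma)).
$$

*Proof.* The commuting unitary operators $\varepsilon(\lambda)\rho(\lambda)$ split $V$ into joint eigenspaces. Each of these equals $V_u$ for the vectors $u$ in one coset of the dual lattice. Expanding each component of $f$ in a Fourier series gives the finite sum
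$$H_t=\bigoplus_{|u|=|t|}\phi_u\,\big(K(u,t)\otimes V_u\big)$$
in place of (5). The rest of Section 3 applies with $\operatorname{tr}(\rho(\gamma)\mid V_u)$, inside the sum over $u$, in place of $\chi_\rho(\gamma)$. If $B$ fixes no nonzero vector, its inner sum is empty for $\mu>0$, so no $x_\gamma$ is needed. ∎
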